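\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\renewcommand{\O}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\wh}{\widehat}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Hom}{\operatorname{Hom}}

\newtheorem{theorem}{Theorem}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{deff}{Definition}
\newtheorem*{remk}{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Cameron's conjecture for arbitrary subgroups]{Cameron's base size conjecture for arbitrary subgroups of classical groups}
\author{Claude}
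\date{Autonomous unpublished manuscript}

\begin{abstract}
Cameron's base size conjecture, and its recent extension to tuples of subgroups, concern subgroups of almost simple groups that are both maximal and non-standard. We remove both hypotheses for classical groups of large dimension, over every finite field. Let $G$ be an almost simple unitary, symplectic or orthogonal group of dimension $n$ and let $H$ be any core-free subgroup. Write $d(H)$ for the least dimension of a subspace whose pointwise stabiliser lies in $H$. For large $n$, we prove that the base size of $G$ on $G/H$ is either at most $5$, or exactly $\lceil (n-\e)/d(H)\rceil$ for an explicit $\e\in\{0,1,2\}$. More generally, subgroups $H_1,\ldots,H_k$ with $d(H_i)\leqs(1/3-o(1))n$ have conjugates with trivial intersection if and only if $\sum_i d(H_i)\geqs n-\e$. The constants $5$ and $1/3$ are best possible. We deduce the exact regularity number of these groups, and we determine the base size of every transitive action of ${\rm PSL}_n(q)$ up to an additive constant.
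\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $G$ be a finite group and let $H$ be a core-free subgroup, so that $G$ acts faithfully and transitively on $G/H$. A \emph{base} for this action is a set of points that only the identity fixes pointwise, and the \emph{base size} $b(G,H)$ is the size of a smallest base. In other words, $b(G,H)$ is the least number of conjugates of $H$ with trivial intersection.

Suppose $G$ is almost simple. Cameron \cite[p.122]{Cam} conjectured that $b(G,H)\leqs 7$ whenever $H$ is maximal and \emph{non-standard}. For classical groups, the latter condition essentially says that $H$ is irreducible on the natural module. Liebeck and Shalev \cite{LSh} had obtained such a bound with an unspecified constant, and the conjecture was proved in \cite{B07,BGS0,BLS,BOW}.

Anagnostopoulou-Merkouri and Burness \cite{AB} call a tuple $(H_1,\ldots,H_k)$ of core-free subgroups \emph{regular} if $\bigcap_i H_i^{g_i}=1$ for some $g_i\in G$. The \emph{regularity number} $R(G)$ is the least $k$ for which all such $k$-tuples are regular. Anagnostopoulou-Merkouri \cite{A} has completed the proof that any seven non-standard maximal subgroups form a regular tuple, and Burness and Wang \cite{BW} have classified the regular tuples from Aschbacher's collection $\mathcal{S}$.

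For exceptional and sporadic groups, these theorems bound the base size of every transitive action. For a classical group of dimension $n$, they say nothing about a subgroup all of whose maximal overgroups are standard. Even for the primitive actions on $d$-dimensional subspaces, the best general result is the bound $n/d+11$ of Halasi, Liebeck and Mar\'oti \cite{HLM} for simple groups. Sharper bounds for $d\leqs 2$ are given in \cite{MR}, and the analogous problem over algebraically closed fields is studied in \cite{BGS}. Moreover, the base size of an arbitrary subgroup can be far smaller than that of all its maximal overgroups. This leaves a basic question: which subgroups fail to satisfy Cameron's bound, and what is their base size?

We answer this question in large dimension, in terms of a single invariant. Let $G$ be an almost simple unitary, symplectic or orthogonal group of dimension $n$, and let $\O$ be the corresponding quasisimple matrix group.

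\begin{deff}
For $H\leqs G$, let $d(H)$ be the least dimension of a subspace $U$ such that $H$ contains the pointwise stabiliser of $U$ in $\O$, modulo scalars.
\end{deff}

\noindent For symplectic groups in characteristic $2$ we adjust this so that a quadratic form counts as one dimension (see Definition~\ref{d:d}). Note that $H$ is core-free if and only if $d(H)\geqs 1$. In the following statements, $\e(H)$ and $\e(\tau)$ are integers in $\{0,1,2\}$ that are specified in Definition~\ref{d:eps}. For example, if $q\geqs 4$ then they are equal to $0$ for symplectic groups and $1$ for orthogonal groups.

\begin{theorem}\label{t:base}
There is an absolute constant $n_0$ with the following property. Let $G$ be a finite almost simple unitary, symplectic or orthogonal group of dimension $n\geqs n_0$ and let $H$ be any core-free subgroup of $G$. If $d(H)\leqs 3n/10$, then
\[
b(G,H)=\left\lceil\frac{n-\e(H)}{d(H)}\right\rceil.
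\]
Otherwise, $b(G,H)\leqs 5$.
\end{theorem}

So every transitive action of $G$ with base size at least $6$ is identified, together with its exact base size. Theorem~\ref{t:base} is a special case of our main result, which applies to tuples.

\begin{theorem}\label{t:main}
Fix $0<\eta\leqs 1/20$ and let $G$ be a finite almost simple unitary, symplectic or orthogonal group of dimension $n\geqs n_0(\eta)$. Let $\tau=(H_1,\ldots,H_k)$ be any tuple of core-free subgroups of $G$.
\begin{itemize}
\item[{\rm (i)}] If $d(H_i)\leqs (1/3-\eta)n$ for all $i$, then $\tau$ is regular if and only if
\[
d(H_1)+\cdots+d(H_k)\geqs n-\e(\tau).
\]
\item[{\rm (ii)}] In all cases, $\tau$ is regular if $\sum_i\min\{d(H_i),(1/4-\eta)n\}\geqs n$.
\end{itemize}
\end{theorem}

The regularity numbers of the alternating and sporadic groups are computed in \cite{AB}. We obtain the corresponding result for our groups.

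\begin{corol}\label{c:R}
For $G$ as in Theorem~\ref{t:base}, $R(G)$ is the base size of $G$ on any orbit of $1$-spaces of the natural module. In particular, if $G$ is simple then
\[
R(G)=\begin{cases}
n & \text{if } G={\rm PSp}_n(q), \text{ or } G={\rm U}_n(q) \text{ and } q+1\nmid n,\\
n-2 & \text{if } G=\O_n^{\pm}(2), \text{ or } G={\rm P\O}_n^{\pm}(3) \text{ and } -1\in\O_n^{\pm}(3),\\
n-1 & \text{otherwise.}
\end{cases}
\]
\end{corol}

There is a similar invariant $d(H)$ for linear groups, defined in Section~\ref{s:linear}. It no longer determines the base size, since it does not distinguish the stabiliser of a vector from that of a $1$-space. However, it does so up to an additive constant.

\begin{theorem}\label{t:linear}
Let $H$ be any proper subgroup of $G={\rm L}_n(q)$, where $n$ is sufficiently large. Then
\[
\frac{n-1}{d(H)}\leqs b(G,H)\leqs\max\left\{28,\ \frac{n}{d(H)}+5\right\}.
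\]
\end{theorem}

\begin{remk}
We add some comments on these statements.
\begin{itemize}
\item[(a)] There is no condition on $q$, and the lower bounds on $n$ do not depend on $q$ or $k$. We have not computed these bounds, so our results do not supersede \cite{A} in small dimension.
\item[(b)] The constants $5$, $1/3$ and $1/4$ in Theorems~\ref{t:base} and~\ref{t:main} are best possible (see Remark~\ref{r:sharp}). We do not find the exact base size in the second case of Theorem~\ref{t:base}, and we have not optimised the constants in Theorem~\ref{t:linear}.
\item[(c)] The stabiliser of a $d$-space has $d(H)=d$ in the range of Theorem~\ref{t:main}(i). So this includes the standard tuples in that range, which are excluded in \cite{A}.
\end{itemize}
\end{remk}

The proof has three ingredients. The first is a structure theorem for arbitrary subgroups. The second is a fixed point ratio bound with the correct exponent in terms of $d(H)$. Here we combine Burness's theorem on irreducible maximal subgroups \cite{Bfpr}, which depends on the Classification, with an inequality derived from Harish-Chandra induction. The probabilistic method of \cite{LSh,AB} then applies whenever $\sum_i d(H_i)$ exceeds $n$ by a fixed proportion, but it does not reach the exact threshold. For this we choose the inner products between the subspaces at random, before placing them in the natural module. We show that the resulting system has no symmetries, even after an arbitrary change to a small block of its Gram matrix. Such a change allows us to realise the system in the natural module with exactly the span we need.

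\medskip

\noindent\textbf{Organisation.} Section~\ref{s:prel} contains the definitions and the structure theorem. Fixed point ratios are treated in Section~\ref{s:fpr} and configurations of subspaces in Section~\ref{s:config}. We prove Theorems~\ref{t:base} and~\ref{t:main} and Corollary~\ref{c:R} in Section~\ref{s:proof}, and Theorem~\ref{t:linear} in Section~\ref{s:linear}.

\medskip

\noindent\textbf{Notation.} We follow \cite{KL} for classical groups. The setwise and pointwise stabilisers of a subspace $U$ in a group $X$ are $X_U$ and $X_{(U)}$. The \emph{rank} of an isometry $x$ of $V$ is $\dim[V,x]$. We always assume that $n$ is sufficiently large, and all implied constants and $o(1)$ terms are independent of $q$.

\section{Preliminaries}\label{s:prel}

\subsection{Formed spaces}
Until Section~\ref{s:linear}, $G$ is an almost simple unitary, symplectic or orthogonal group with socle $G_0$. Its natural module $V_0$ has dimension $n$ over $F$, where $F=\mathbb{F}_{q^2}$ in the unitary case and $F=\mathbb{F}_q$ otherwise.

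If $G_0={\rm Sp}_n(q)$ with $q$ even, let $V$ be an orthogonal space of plus type and dimension $n+2$, and let $D=\la r\ra$ be a nonsingular $1$-space. In all other cases put $V=V_0$ and $r=0$, so $D=\la r\ra=0$. Then $V_0=D^{\perp}/D$, and we set $N=\dim V$. Let $\O\leqs I\leqs\Gamma$ be the quasisimple group, the isometry group and the semisimilarity group of $V$. The action on $V_0$ maps $\Gamma_D$ onto ${\rm Aut}(G_0)$ and $\O_{(D)}$ onto $G_0$. The kernel $Z$ is generated by the scalars and, if $D\neq0$, the reflection $t_r$ in $r$. For $H\leqs G$, we write $\wh H$ for its preimage in $\Gamma_D$.

A \emph{formed space} is a space with a possibly degenerate form of the same kind as $V$ (hermitian, alternating or quadratic). Perpendicular spaces, radicals and nondegeneracy always refer to the associated sesquilinear form $(\,,)$. We write $\kappa(v)$ for the value of the quadratic form in the orthogonal case, and $\kappa(v)=(v,v)$ otherwise. We use the following standard facts freely (see \cite[Chapter 2]{KL}).
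\begin{itemize}
\item[(F1)] Every isometry between subspaces of a nondegenerate space extends to the whole space (Witt's lemma). If $X\leqs V$ and $\dim X\leqs N/2-2$, then $X^\perp$ contains a hyperbolic plane. The isometry group of such a plane covers $I/\O$, so an isometry defined on $X$ extends to an element of $\O$.
\item[(F2)] A formed space $X$ embeds in every nondegenerate space of Witt index at least $\dim X$. It also embeds in every nondegenerate space of dimension at least $\dim X+\dim\rad X+2$.
\end{itemize}

\subsection{The invariants $d$ and $\e$}

\begin{defn}\label{d:d}
For $H\leqs G$, let $d(H)$ be the minimum of $\dim U/D$ over all subspaces $D\leqs U\leqs V$ with $\O_{(U)}\leqs\wh H$.
\end{defn}

The next lemma plays the same role as the familiar one on pointwise stabilisers in symmetric groups (compare \cite{DNT}).

\begin{lem}\label{l:gen}
Let $U,U'\leqs V$ have dimension less than $N/3$, with $U\not\leqs U'$. Then $\O_{(U')}$ does not stabilise $U$, and $\la\O_{(U)},\O_{(U')}\ra$ contains $\O_{(X)}$ for some hyperplane $X$ of $U$ containing $U\cap U'$.
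\end{lem}

\begin{proof}
The complements to $\rad U'$ in $U'^\perp$ span $U'^\perp$, so one of them, say $E$, is not orthogonal to $U$. Since $\O(E)\leqs\O_{(U')}$ is irreducible on $E$, we have $[U,\O(E)]=E$. But $\dim E>N/3$, so $\O(E)$ does not stabilise $U$.

Hence $U^g\neq U$ for some long root element $g\in\O(E)$, and $M=U+U^g$ has dimension at most $\dim U+2$. Choose a hyperplane $X$ of $U$ containing $U\cap U^g\geqs U\cap U'$. Fix $u\in U\setminus X$ and put $Y=X+U^g$, so $u\notin Y$. It suffices to show that $K=\la\O_{(U)},\O_{(Y)}\ra$ is equal to $\O_{(X)}$. As $K$ contains the stabiliser of $u$ in $\O_{(X)}$, we need only show that each $v$ in the $\O_{(X)}$-orbit of $u$ lies in $u^K$.

Fix a hyperbolic plane $\Pi\leqs M^\perp$. If $v\in U$, then $v\notin Y$ and $\O_{(Y)}$ moves $v$ to $v+e$ for a nonzero singular $e\in\Pi$. So we may assume $v\notin U$. Choose $v_0\in\Pi^\perp$ with $(v_0,u)=(v,u)$ and $(v_0,y)=(u,y)$ for all $y\in Y$. Then choose $0\neq e\in\Pi$ with $\kappa(v_0+e)=\kappa(u)$. Now $v_0+e\notin M$, so by (F1) the group $\O_{(Y)}$ moves $u$ to $v_0+e$, and $\O_{(U)}$ moves $v_0+e$ to $v$.
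\end{proof}

\begin{cor}\label{c:unique}
If $d(H)<n/3-1$, then a unique subspace $U_H$ attains the minimum in Definition~\ref{d:d}, and so $\wh H$ stabilises $U_H$. If $D\leqs U$ and $\dim U/D<n/3-1$, then the stabiliser $G_U$ satisfies $d(G_U)=\dim U/D$. \qed
\end{cor}

For such a subgroup $H$, put $\Lambda(H)=\O\,(\wh H\cap I_{(U_H)})$. This is a normal subgroup of $I$, and since $\O_{(U_H)}\leqs\wh H$ we have
\begin{equation}\label{e:Lambda}
\wh H\cap I_{(U_H)}=\Lambda(H)\cap I_{(U_H)}.
\end{equation}

\begin{defn}\label{d:eps}
Let $\tau=(H_1,\ldots,H_k)$, where $d(H_i)<n/3-1$ for all $i$. We call $\tau$ \emph{special} if $\bigcap_i\Lambda(H_i^{g_i})=\O$ for some $g_i\in G$. Put
\[
\delta(\tau)=\begin{cases}
0&\text{if $V$ is symplectic, or $V$ is unitary and $\tau$ is not special,}\\
2&\text{if $V$ is orthogonal, $q\leqs3$ and $\tau$ is special,}\\
1&\text{otherwise.}
\end{cases}
\]
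We define $\e(\tau)=\delta(\tau)-\dim D$ and $\e(H)=\e((H,H))$.
\end{defn}

Thus $n-\e(\tau)=\dim V/D-\delta(\tau)$. Since $I/\O$ is cyclic or a Klein four-group, we have $\e((H,\ldots,H))=\e(H)$ for any number $k\geqs2$ of copies of $H$.

\subsection{Subgroup structure}
Let $W$ be a nondegenerate unitary, symplectic or orthogonal space. We call a group $K$ of semisimilarities of $W$, containing the scalars, \emph{thin} if the following hold: $K$ is irreducible, $K$ does not contain $\O(W)$, and if $W$ is symplectic in characteristic $2$ then $K$ does not preserve (up to semisimilarity) a quadratic form polarising to $(\,,)$.

\begin{prop}\label{p:structure}
Every core-free subgroup $H$ of $G$ stabilises a subspace $U_0\leqs V_0$ such that one of the following holds:
\begin{itemize}
\item[{\rm (i)}] $\min\{d(H),n/4\}-2\leqs\dim U_0\leqs n/2$;
\item[{\rm (ii)}] $\dim U_0\leqs n/4$ and $\wh H$ induces a thin group on $W=U_0^\perp/\rad U_0$, with respect to the induced sesquilinear form or a quadratic form polarising to it.
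\end{itemize}
\end{prop}

\begin{proof}
Suppose $\wh H$ stabilises some $U\leqs V$ with $N/4\leqs\dim U\leqs N/2$. Then (i) holds for the image of $U\cap D^\perp$ in $V_0$, or for its perpendicular space. So we may assume that every $\wh H$-invariant subspace of $V$ is \emph{small} (of dimension less than $N/4$) or \emph{large} (of dimension greater than $3N/4$).

The sum of two small invariant subspaces is then small. So there is a greatest small invariant subspace $U\geqs D$, and $U^\perp$ is the least large one. In particular, $\wh H$ is irreducible on $W=U^\perp/\rad U$, which has dimension greater than $N/2$. Put $U_0=(U\cap D^\perp)/D$. Then $\dim U_0\leqs n/4$, and the natural map from $U^\perp$ onto $U_0^\perp$ identifies $W$ with $U_0^\perp/\rad U_0$.

Let $A=\{v\in\rad U:\kappa(v)=0\}$ and $\widetilde W=U^\perp/A$. Either $\widetilde W=W$ inherits the form of $V$, or $V$ is orthogonal in characteristic $2$ and $\dim\widetilde W=\dim W+1$. In the latter case we regard $W$ as a symplectic space. An invariant quadratic form on $W$ would then agree with $\kappa$ on an invariant hyperplane of $\widetilde W$, contrary to the minimality of $U^\perp$. So (ii) holds unless the group induced on $W$ contains $\O(W)$, as we now assume. We claim that $\O_{(U)}\leqs\wh H$. This gives $\dim U_0\geqs d(H)-1$, and hence (i).

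Let $J$ be the last term of the derived series of $\wh H_{(U)}$. Then $J\leqs\O_{(U)}$ and $J$ is normal in $\wh H$. Moreover, $J$ induces $\O(W)$ on $W$, because $|\Gamma{\rm L}(U)|<|{\rm P\O}(W)|$. Now $\O_{(U)}=E{:}\O(W)$, where $E$ is unipotent and $E/E'\cong A\otimes\widetilde W$. The action of $E$ on $U^\perp$ is given by the quotient $A\otimes W\cong\Hom(W,A)$. Since $W$ is irreducible over the prime field with endomorphism ring $F$, the image of $J\cap E$ in $\Hom(W,A)$ is $\Hom(W,A_1)$ for some subspace $A_1\leqs A$.

Suppose $A_1\neq A$. Then $J$ acts on $U^\perp/A_1$ through $\O(W)$, with a trivial submodule $\rad U/A_1$ and quotient $W$. By \cite{JP}, the group $H^1(\O(W),W^*)$ has dimension $1$ if $W$ is symplectic in characteristic $2$, and is zero otherwise. Therefore
\[
\dim[U^\perp/A_1,J]\leqs\dim\widetilde W<\dim U^\perp/A_1.
\]
So $[U^\perp,J]$ is a proper invariant subspace of $U^\perp$ of dimension greater than $N/2$, which is a contradiction.

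Hence $A_1=A$. Since $\O(W)$ is trivial on the kernel of $\widetilde W\to W$ and $[\widetilde W,\O(W)]=\widetilde W$, it follows that $J\cap E$ covers $E/E'$. Thus $E\leqs J$ and $J=\O_{(U)}$, as claimed.
\end{proof}

\section{Fixed point ratios}\label{s:fpr}

For $x\in G$ and $H\leqs G$, put $f(x,H)=|x^{G_0}\cap H|/|x^{G_0}|$. This is the probability that $x$ lies in a random $G_0$-conjugate of $H$. Our goal is the following estimate, in which the $o(1)$ terms depend only on $n$.

\begin{thm}\label{t:fpr}
Let $x\in G$ have prime order and let $H\leqs G$ be core-free.
\begin{itemize}
\item[{\rm (i)}] If $H$ stabilises a subspace of $V_0$ of dimension $d\leqs n/3$, then $f(x,H)\leqs|x^{G_0}|^{-d/n+o(1)}$.
\item[{\rm (ii)}] In all cases, $f(x,H)\leqs|x^{G_0}|^{-\min\{d(H)/n,\,1/4\}+o(1)}$.
\end{itemize}
\end{thm}

In this section $\log$ denotes the logarithm to base $|F|$, and $\Sigma(W)$ is the semisimilarity group of the sesquilinear form on a nondegenerate space $W$.

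\subsection{Conjugacy classes}
Let $x$ be an invertible linear map on a space of dimension $m$. Let $e(x)$ be the vector whose $(\lambda,j)$-entry is the number of Jordan blocks of size at least $j$ with eigenvalue $\lambda$, over the algebraic closure. Its entries sum to $m$, and the space of maps intertwining $x$ and $y$ has dimension $\la e(x),e(y)\ra$ (the Euclidean inner product). Put
\[
\mu(x)=m-\|e(x)\|^2/m,
\]
with $\mu(x)=0$ if $m=0$. Then $\mu(x)\geqs\nu(x)$, where $\nu(x)$ is the codimension of a largest eigenspace. If $x$ is semilinear but not linear, and has prime order $\ell$ modulo scalars, we put $\mu(x)=(1-1/\ell)m$.

If $x$ stabilises a chain of subspaces and induces $x_i$ on the successive quotients, then
\begin{equation}\label{e:super}
\textstyle\sum_i\mu(x_i)\leqs\mu(x).
\end{equation}
This is clear if $x$ is not linear. Otherwise, $\bigoplus_ix_i$ lies in the closure of the class of $x$, so $\|e(x)\|^2\leqs\|\sum_ie(x_i)\|^2$. By the Cauchy--Schwarz inequality, the latter is at most $m\sum_i\|e(x_i)\|^2/m_i$, where $m_i$ is the dimension of the $i$th quotient.

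If $x$ has order $1$ or a prime modulo scalars, then the centraliser orders in \cite[Chapter 3]{BG} give
\begin{equation}\label{e:size}
\log|x^{\Sigma(W)}|=\tfrac12m\mu(x)+O(m),\qquad\log|x^{\Gamma{\rm L}(W)}|=m\mu(x)+O(m),
\end{equation}
for $x\in\Sigma(W)$ and $x\in\Gamma{\rm L}(W)$ respectively, where $m=\dim W$. The first estimate also holds for the $G_0$-classes in $G$, with $m=n$. All of these groups have $|F|^{O(m)}$ conjugacy classes by \cite{LP}, and $G$ is a union of $|F|^{O(n)}$ classes under $G_0$.

An isometry $x$ of $W$ of rank $s$ is determined by $C=[W,x]$ and the map $W/C^\perp\to C$ induced by $x-1$. So there are at most $|F|^{s^2}$ such isometries for each $C$. For $s\leqs\sqrt{2m}$, Witt's lemma shows that the isometries of rank $s$ form $|F|^{O(s^2)}$ classes under $\O(W)$, and that each class has size
\begin{equation}\label{e:small}
|F|^{sm+O(s^2)}.
\end{equation}

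\subsection{Two counting lemmas}
We need the following case of the main theorem of \cite{Bfpr}.

\begin{thm}[Burness]\label{t:burness}
Let $G_1$ be an almost simple classical group of dimension $m\geqs13$ and let $M$ be a core-free maximal subgroup. Suppose that $M\cap{\rm soc}(G_1)$ is irreducible, and that it preserves no quadratic form if $G_1$ is symplectic in characteristic $2$. Then $|x^{G_1}\cap M|<|x^{G_1}|^{1/2+1/m+1/(m-2)}$ for all $x\in G_1$ of prime order.
\end{thm}

\begin{lem}\label{l:thin}
Let $K$ be a thin group on a space $W$ of large dimension $m$.
\begin{itemize}
\item[{\rm (i)}] If $w\in K$ has order $1$ or a prime modulo scalars, then $\log|w^{\Sigma(W)}\cap K|\leqs m\mu(w)/4+O(m)$.
\item[{\rm (ii)}] If $s\leqs\sqrt{2m}$, then $K$ has at most $|F|^{sm/2+O(s^2)}$ isometries of prime order and rank $s$.
\end{itemize}
\end{lem}

\begin{proof}
Let $G_1$ be $K\O(W)$ modulo scalars, and let $M$ be a maximal subgroup of $G_1$ containing the image of $K$. Then $M$ is core-free and irreducible. Put $M_0=M\cap{\rm soc}(G_1)$ and first assume that $M_0$ is irreducible. In the symplectic case, an $M_0$-invariant quadratic form polarising to $(\,,)$ would be unique, and hence preserved by $K$. So Theorem~\ref{t:burness} applies, and both claims follow from \eqref{e:size}, \eqref{e:small} and the above bounds on the number of classes.

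Now assume $M_0$ is reducible. By Aschbacher's theorem and the description of the geometric subgroups in \cite[Chapter 4]{KL}, $W$ is orthogonal and $M$ preserves a decomposition $W=W_1\oplus W_2$ with $\dim W_i=m/2$. Here the $W_i$ are either totally singular or perpendicular.

An element $w$ fixing both summands is determined by its restrictions $w_1$ and $w_2$, and $\mu(w_1)+\mu(w_2)\leqs\mu(w)$. In the totally singular case, $w$ is determined by $w_1$ and its multiplier, and $\mu(w_1)=\mu(w_2)$. So \eqref{e:size} bounds the number of these elements as required in (i). If $w$ interchanges the summands, then $w^2$ is a scalar and $\mu(w)=m/2$. Apart from $|F|^{O(1)}$ choices, such an element is determined by a semisimilarity $W_1\to W_2$ in the perpendicular case. In the totally singular case it is determined by the upper triangular part of the matrix of the form $(u,u'w)$ on $W_1$. So there are at most $|F|^{m^2/8+O(m)}$ such elements, and (i) follows. Finally, the elements in (ii) fix both summands, so there are at most $(s+1)|F|^{sm/2}$ choices for $[W,w]=[W_1,w]\oplus[W_2,w]$.
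\end{proof}

Put $\Sigma=\Sigma(V_0)$. Let $P=Q{:}L$ be the stabiliser in $\Sigma$ of a totally isotropic subspace $A$, with unipotent radical $Q$ and Levi complement $L$. The next lemma is a finite version of a dimension estimate of Lusztig \cite[Proposition 1.2]{Lus}.

\begin{lem}\label{l:HC}
If $x\in\Sigma$ and $y\in L$, then $|x^\Sigma\cap Qy|\leqs(|x^\Sigma|/|y^L|)^{1/2}\,n!\,|F|^{O(n)}$.
\end{lem}

\begin{proof}
For a class function $\psi$ on $L$, let $\psi^*$ be obtained by inflating to $P$ and inducing to $\Sigma$. We claim that $\la\psi^*,\psi^*\ra\leqs n!\,|F|^{O(n)}$ for $\psi\in{\rm Irr}(L)$.

Let $\Sigma^\circ$ be the group of rational points of the connected isometry group. This is a normal subgroup of $\Sigma$ of index $|F|^{O(1)}$. Let $\psi^\circ$ be a constituent of the restriction of $\psi$ to $L\cap\Sigma^\circ$. The Harish-Chandra induction of $\psi^\circ$ to $\Sigma^\circ$ is a summand of the Harish-Chandra induction of a cuspidal character. So its inner product with itself is at most the order of the Weyl group \cite[Chapter 9]{Car}. Inducing further to $\Sigma$ multiplies this bound by at most $|\Sigma:\Sigma^\circ|$, and gives a character with $\psi^*$ as a summand. This proves the claim.

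Write the characteristic function of $y^L$ as $\varphi=\sum_\psi a_\psi\psi$, so that $\sum|a_\psi|^2=|y^L|/|L|$. Then
\[
\varphi^*(x)=|C_\Sigma(x)|\,|y^L|\,|x^\Sigma\cap Qy|/|P|.
\]
Since $|\psi^*(x)|^2\leqs\la\psi^*,\psi^*\ra|C_\Sigma(x)|$ and $|{\rm Irr}(L)|\leqs|F|^{O(n)}$, the Cauchy--Schwarz inequality gives
\[
\varphi^*(x)^2\leqs n!\,|F|^{O(n)}|C_\Sigma(x)|\,|y^L|/|L|.
\]
The result follows because $|P|^2/|L|=|P||Q|\leqs|\Sigma|$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:fpr}}
Suppose $H$ stabilises $U\leqs V_0$ of dimension $d\leqs n/2$. Put $A=\rad U$, $a=\dim A$ and $m=n-2a$. Then
\[
A^\perp/A=W'\perp W,\qquad W'=U/A,\quad W=U^\perp/A,
\]
and $\dim W'\leqs\dim W$. If $U$ is as in Proposition~\ref{p:structure}(ii), put $h=\max\{\dim W',\frac12\dim W\}$. Otherwise put $h=\dim W$. We claim that
\begin{equation}\label{e:claim}
|x^{G_0}\cap H|\leqs|x^{G_0}|^{\gamma+o(1)},\qquad\text{where }\gamma n=\max\{(n+a)/2,\ a+h\}.
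\end{equation}
This implies the theorem. Indeed, $a+h\leqs n-d$ and $a\leqs d$, so $1-\gamma\geqs\min\{d/n,(n-d)/2n\}$. This is at least $\min\{d/n,1/4\}$, and it equals $d/n$ if $d\leqs n/3$. In case (ii) of Proposition~\ref{p:structure} we have $a+h\leqs n/2$, so $\gamma\leqs5/8$.

To prove \eqref{e:claim}, we lift $x$ to $\Sigma$ and write $H_1\leqs P$ for the preimage of $H$.

\medskip

\noindent\textbf{Case 1.} \emph{Either $x$ is not linear, or $\nu(x)>\sqrt n$.} Here $\mu(x)>\sqrt n$, so $\log|x^{G_0}|=(1+o(1))n\mu(x)/2$ and $n!\,|F|^{O(n)}=|x^{G_0}|^{o(1)}$. It therefore suffices to bound the number of elements of $x^\Sigma\cap H_1$ whose image in $L$ lies in a given class $\mathcal C$.

Suppose an element of $\mathcal C$ induces $y$ on $A$ and $v$ on $A^\perp/A$. Since $V_0/A^\perp$ is dual to $A$, we have $2\mu(y)+\mu(v)\leqs\mu(x)$ by \eqref{e:super}. Also
\[
\log|\mathcal C|=a\mu(y)+\tfrac12m\mu(v)+O(n).
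\]
If this element lies in the image of $H_1$, then $v=w'\perp w$ with $\mu(w')+\mu(w)\leqs\mu(v)$. By \eqref{e:size} and Lemma~\ref{l:thin}(i), the image of $H_1$ therefore meets $\mathcal C$ in at most $|F|^{a\mu(y)+h\mu(v)/2+O(n)}$ elements. By Lemma~\ref{l:HC}, and up to negligible terms, the logarithm of the number we want is at most
\[
\frac{n\mu(x)}4+\frac{a\mu(y)}2+\Big(\frac h2-\frac m4\Big)\mu(v)\leqs\Big(\frac n4+\max\Big\{\frac a4,\frac h2-\frac m4\Big\}\Big)\mu(x)=\frac{\gamma n\mu(x)}2.
\]

\medskip

\noindent\textbf{Case 2.} \emph{$x$ is linear and $s=\nu(x)\leqs\sqrt n$.} We may choose the lift to be an isometry of prime order and rank $s$, so $\log|x^{G_0}|=(1+o(1))sn$ by \eqref{e:small}. We count all isometries $x'\in H_1$ of prime order and rank $s$.

Suppose $x'$ induces $v$ on $A^\perp/A$, of rank $s'$. By \eqref{e:small}, the remarks preceding it and Lemma~\ref{l:thin}(ii), there are at most $|F|^{s'h+O(s^2)}$ choices for $v$. Let $C=[V_0,x']$ and $i=\dim(C\cap A)$, and write $s=i+s'+j$. The restriction of $x'-1$ to $A^\perp$ has kernel $(C+A)^\perp$, so its image has dimension $s-i$. This image lies in $C\cap A^\perp$ and maps onto $[A^\perp/A,v]$. Hence $s'\leqs s-i\leqs i+s'$, that is, $0\leqs j\leqs i$.

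Now $C$ is spanned by $i$ vectors in $A$, lifts of a basis of $[A^\perp/A,v]$, and $j$ further vectors. So the logarithm of the number of choices for $x'$ is at most
\[
s'(h+a)+ia+jn+O(s^2)\leqs s'(h+a)+(i+j)(n+a)/2+O(s^2)\leqs\gamma sn+O(s^2).
\]
This proves \eqref{e:claim}, and hence Theorem~\ref{t:fpr}. \qed

\begin{cor}\label{c:prob}
Fix $k$ and $\theta>0$. Suppose $f(x,H_i)\leqs|x^{G_0}|^{-w_i+o(1)}$ for $1\leqs i\leqs k$ and all $x\in G$ of prime order, where $\sum_iw_i\geqs1+\theta$. Then $(H_1,\ldots,H_k)$ is regular for large $n$.
\end{cor}

\begin{proof}
As in \cite[Lemma 2.1]{AB}, the probability that random $G_0$-conjugates of the $H_i$ share an element of prime order is at most $\sum_{\mathcal C}|\mathcal C|^{-\theta/2}$, summed over the $G_0$-classes of such elements. There are $|F|^{O(n)}$ classes in Case 1, each of size at least $|F|^{n^{3/2}/3}$. For each $s\leqs\sqrt n$ there are $|F|^{O(s^2)}$ classes in Case 2, each of size at least $|F|^{sn/2}$. So the sum tends to $0$.
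\end{proof}

\section{Configurations of subspaces}\label{s:config}

\subsection{Random gluings}
Let $L_1,\ldots,L_t$ be formed spaces of dimensions $n_1,\ldots,n_t$, and put $s=\sum_in_i$. A \emph{gluing} $\beta$ is a family of sesquilinear pairings $\beta_{ij}:L_i\times L_j\to F$ for $i<j$. We define $\beta_{ji}$ from $\beta_{ij}$ by the appropriate symmetry. Together with the given forms, $\beta$ makes $\bigoplus_iL_i$ into a formed space $L_\beta$. Let $\mathcal B$ be the vector space of all gluings, with the uniform distribution.

\begin{lem}\label{l:radical}
Suppose that $2n_i\leqs s-\log_2(4t)$ for all $i$. Then with probability at least $1/2$, the radical of $L_\beta$ has dimension at most $3$ and meets each $L_i$ trivially.
\end{lem}

\begin{proof}
The expected number of nonzero vectors of $\bigcup_iL_i$ in the radical is at most $\sum_i|F|^{2n_i-s}\leqs1/4$. Suppose $v$ has nonzero components in $L_i$ and $L_j$, where $i\neq j$. By varying $\beta_{ij}$, we can change the restriction of $(v,\cdot\,)$ to $L_i\oplus L_j$ arbitrarily, subject to one relation. By varying $\beta_{il}$, we can change its restriction to any other $L_l$ arbitrarily. So $v$ lies in the radical with probability at most $|F|^{1-s}$. The expected size of the radical is thus at most $|F|+2\leqs|F|^4/4$, and the result follows.
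\end{proof}

An \emph{automorphism} of $\beta$ is a $\sigma$-semilinear bijection $g$ of $\bigoplus_iL_i$, for some $\sigma\in{\rm Aut}(F)$, which stabilises each $L_i$ and satisfies $\beta_{ij}(ug,vg)=\alpha\beta_{ij}(u,v)^\sigma$ for a fixed $\alpha\in\mathbb F_q^\times$. Given subspaces $X_i\leqs L_i$, a \emph{modification} of $\beta$ is a gluing that agrees with $\beta$ on $X_i\times L_j$ for all $i\neq j$. The basic inequality in the next proof is of the kind used by Kac \cite{Kac} for the fundamental region of a quiver.

\begin{lem}\label{l:rigid}
Fix $\eta>0$. Suppose that $3\leqs t\leqs2/\eta$, and that $n_i\geqs\eta n/2$ and $s-3n_i\geqs2\eta n$ for all $i$. Suppose also that $1\leqs c\leqs\eta n/8$, where $c=\sum_i\dim L_i/X_i$. Then with probability at least $1-2^{-\eta n/2}$, every automorphism of every modification of $\beta$ is a scalar.
\end{lem}

\begin{proof}
Let $\mathcal M\leqs\mathcal B$ be the space of modifications of $0$, so $\dim\mathcal M\leqs c^2$. For a pair $(g,\alpha)$, let $\mathcal F$ be the additive group of gluings admitting it as an automorphism. Some modification of $\beta$ admits $(g,\alpha)$ with probability
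\begin{equation}\label{e:prob}
|\mathcal F+\mathcal M|/|\mathcal B|=|\mathcal M:\mathcal M\cap\mathcal F|\,/\,|\mathcal B:\mathcal F|.
\end{equation}
We may assume that every $\beta_{ij}$ has rank greater than $2c$, since this fails with probability $O(2^{-\eta^2n^2/16})$. Then all the pairings in any modification have rank greater than $c$.

First let $g=\bigoplus_ig_i$ be linear, and put $u=\sum_i\nu(g_i)$ and $\mu_i=\mu(g_i)$. An invariant pairing on $L_i\times L_j$ intertwines $g_i$ with a twisted dual of $g_j$. So these pairings form a space of dimension at most
\[
\|e(g_i)\|\,\|e(g_j)\|\leqs\frac12\Big(\frac{n_j}{n_i}\|e(g_i)\|^2+\frac{n_i}{n_j}\|e(g_j)\|^2\Big)=n_in_j-\frac{n_j\mu_i+n_i\mu_j}2.
\]
Hence $\mathcal F$ has codimension at least $\frac12\sum_i\mu_i(s-n_i)$ in $\mathcal B$.

Suppose $g$ is a nonscalar automorphism of some modification. We claim that $u\geqs1$ and $|\mathcal M:\mathcal M\cap\mathcal F|\leqs|F|^{uc}$. This is clear if $u\geqs c$. If $u<c$, then each $g_i$ has an eigenspace of codimension $\nu(g_i)$, with eigenvalue $\lambda_i\in F$. By the rank condition, no two of these eigenspaces are orthogonal. So $\lambda_i\bar\lambda_j=\alpha$ for all $i\neq j$, where $\bar\lambda=\lambda^q$. As $t\geqs3$, the $\lambda_i$ have a common value $\lambda$, and so $u\geqs1$. Every member of $\mathcal M$ that vanishes on the $u$-dimensional image of $g-\lambda$, in both arguments, lies in $\mathcal F$. This proves the claim.

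Each $g_i$ is conjugate to the direct sum of a scalar and a matrix of size at most $2\nu(g_i)$. So for given $u\geqs1$, the pairs $(g,\alpha)$ fall into $|F|^{O(u)}$ classes under $\prod_i{\rm GL}(L_i)$. For the same reason, the centraliser of $g$ is the unit group of an algebra with $O(u)$ simple quotients. Hence the class of $g$ has size at most $|F|^{\sum_in_i\mu_i+O(u)}$. Since $\frac12\sum_i\mu_i(s-3n_i)\geqs\eta nu$, the probabilities \eqref{e:prob} for these pairs add up to at most
\[
\sum_{u\geqs1}|F|^{-u(\eta n-c-O(1))}\leqs2^{-3\eta n/4}.
\]

It remains to consider modifications that have a nonscalar automorphism, but only scalar linear automorphisms. Such a modification admits a pair $(g,\alpha)$ for which $\sigma$ has prime order $\ell$ and $g^\ell$ is a scalar. By Hilbert's Theorem 90, there are at most $|F|^{(1-1/\ell)\sum_in_i^2+O(1)}$ such pairs. Also $|\mathcal F|\leqs|\mathcal B|^{1/\ell}$, because $\mathcal F$ is the set of fixed points of a $\sigma^{-1}$-semilinear map on $\mathcal B$. Now
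\[
\dim\mathcal B-\sum_in_i^2=\frac12\sum_in_i(s-3n_i)\geqs\eta ns\geqs2\eta^2n^2.
\]
So these pairs contribute at most $|F|^{-\eta^2n^2+c^2+O(1)}$ in total, and the proof is complete.
\end{proof}

\subsection{Prescribing the span}
When we say that a formed space contains $D$, we mean that it has a distinguished isometric copy of $D$.

\begin{lem}\label{l:place}
Let $E\geqs D$ be a nondegenerate formed space and let $S\leqs E$ be nondegenerate and orthogonal to $D$. Let $U$ be a formed space, and let $X\geqs D$ be a common subspace of $U$ and $E$ with $X\cap S^\perp=D$. Assume $S$ has Witt index at least $\dim U/D$. Let $\pi:U\to S^\perp$ be a linear map that agrees on $X$ with the orthogonal projection and satisfies $(\pi(u),r)=(u,r)$. Then there is an isometric embedding $\phi:U\to E$, fixing $X$ pointwise, such that $\phi(U)\cap S^\perp=D$ and $\phi(u)-\pi(u)\in S$ for all $u\in U$.
\end{lem}

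\begin{proof}
Subtract from the form on $U$ the pullback along $\pi$ of the form on $S^\perp$. The difference descends to $U/D$, which by (F2) has an isometric embedding $\rho$ in $S$. The orthogonal projection is another isometric embedding of $X/D$ in $S$. So by Witt's lemma we may assume that it agrees with $\rho$ on $X/D$. Now take $\phi=\pi+\rho$.
\end{proof}

\begin{cor}\label{c:merge}
Let $U,U'\leqs V$ contain $D$, with $\dim U\leqs N/3$ and $\dim U'/D\leqs n/10$. Then $U\cap U'^g=D$ for some $g\in\O_{(D)}$.
\end{cor}

\begin{proof}
Apply Lemma~\ref{l:place} to $U'$, taking $X=D$ and letting $S$ be a complement to $\rad U$ in $U^\perp$. Then use (F1).
\end{proof}

Let $U_1,\ldots,U_t$ be formed spaces containing $D$. Fix an integer $\delta$, where $\delta=0$ if $V$ is symplectic, $\delta\in\{0,1\}$ if $V$ is unitary, and $\delta\in\{1,2\}$ if $V$ is orthogonal. If $D\neq0$ and every $U_i$ is orthogonal to $D$, we require $\delta=1$ and we call $\Pi=D$ \emph{suitable}. Otherwise, we call a $\delta$-dimensional subspace $\Pi\leqs D^\perp$ \emph{suitable} if it is zero, a nondegenerate $1$-space in the unitary case, or a singular $1$-space or hyperbolic plane in the orthogonal case.

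\begin{lem}\label{l:span}
Let $z\geqs30$ and $t\geqs3$, and suppose $z\leqs\dim U_i/D\leqs z+3$ for all $i$. Let $E\geqs D$ be nondegenerate, with $\dim E\geqs3z+30$ and $\sum_i\dim U_i/D\geqs\dim E/D-\delta$. Then there are isometric embeddings $U_i\to E$, fixing $D$ pointwise, whose images span $\Pi^\perp$ for a suitable $\Pi\leqs E$.
\end{lem}

\begin{proof}
For $i\leqs3$, let $X_i=U_i\cap D^\perp$ and write $X_i=D\perp L_i$. For $i>3$, let $X_i=D$. Choose a gluing $\beta$ of $L_1,L_2,L_3$ as in Lemma~\ref{l:radical}. By (F1) and (F2), we may regard $S_1=D\perp L_\beta$ as a subspace of $E$. Let $S$ be a complement to $\rad S_1$ in $S_1$. Then $\dim S\geqs3z-6$, so $S$ has Witt index at least $z+3$. Also $X_i\cap S^\perp=D$ for all $i$.

The space $S_1^\perp$ contains $D$ and a hyperbolic plane, so it contains a suitable $\Pi$. By hypothesis, $\bigoplus_iU_i/X_i$ has dimension at least that of $\Pi^\perp/S_1$. The functional $(\,\cdot\,,r)$ is either zero on both of these spaces or nonzero on both. So there is a surjection $\bigoplus_iU_i/X_i\to\Pi^\perp/S_1$ that preserves it. Lift its components to maps $\pi_i:U_i\to\Pi^\perp\cap S^\perp$ that agree on $X_i$ with the orthogonal projection, and apply Lemma~\ref{l:place}. The sum of the images lies in $\Pi^\perp$, contains $S_1$ and covers $\Pi^\perp/S_1$, as required.
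\end{proof}

\begin{prop}\label{p:config}
Fix $\eta>0$. Let $U_1,\ldots,U_t$ be subspaces of $V$ containing $D$, and put $d_i=\dim U_i/D$. Suppose that
\[
\eta n\leqs d_i\leqs(1/3-\eta)n\ \text{ for all $i$},\qquad\dim V/D-\delta\leqs\sum_id_i\leqs(1+\eta^2/50)n.
\]
Then there exist $g_i\in\O_{(D)}$ and a suitable $\Pi$ such that $\sum_iU_i^{g_i}=\Pi^\perp$, and every element of $\Gamma_D$ stabilising each $U_i^{g_i}$ lies in $ZI_{(\Pi^\perp)}$.
\end{prop}

\begin{proof}
Note that $4\leqs t\leqs2/\eta$. Write $U_i\cap D^\perp=D\perp L_i$, so $\dim L_i\in\{d_i-1,d_i\}$ and the $L_i$ satisfy the dimension conditions in Lemma~\ref{l:rigid}. Put $z=\lfloor\eta n/(10t)\rfloor\geqs\eta^2n/21$.

\medskip

\noindent\textbf{Step 1.} \emph{Choosing the gluing.} Fix $d_i-z$ independent vectors in each $L_i$ and let $\beta$ be random. By Lemma~\ref{l:radical}, with probability at least $1/2$ we can delete at most three of these vectors so that the rest span a nondegenerate subspace of $L_\beta$. There are $O(n^3)$ possible deletions, and Lemma~\ref{l:rigid} applies to each. So there exist $\beta$ and subspaces $X_i\leqs L_i$ with the following properties: $z\leqs d_i-\dim X_i\leqs z+3$, the subspace $S=\bigoplus_iX_i$ of $L_\beta$ is nondegenerate, and the modifications of $\beta$ have only scalar automorphisms.

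\medskip

\noindent\textbf{Step 2.} \emph{Realising a modification in $V$.} We have $\dim S\leqs(1+\eta^2/50)n-4z\leqs n-7z/2$. So we may embed $S$ in $D^\perp$, and then $E=S^\perp$ has dimension at least $3z+30$. Extend each $\beta_{ij}$ to a pairing on $U_i\times U_j$ that vanishes if either argument is in $D$. Define $\rho_i:U_i\to S$ by
\[
(\rho_i(u),x)=(u,x)\ \text{ for }x\in X_i,\qquad(\rho_i(u),x)=\beta_{ij}(u,x)\ \text{ for }x\in X_j,\ j\neq i.
\]
Then $\rho_i(D)=0$, and $\rho_i$ restricts to the inclusion of $X_i$ in $S$.

Subtract from the form on $U_i$ the pullback along $\rho_i$ of the form on $S$. The difference descends to $U_i/X_i$, and leaves $(\,\cdot\,,r)$ and $\kappa(r)$ unchanged. By Lemma~\ref{l:span}, there are isometric embeddings $\pi_i:U_i/X_i\to E$ whose images span $E\cap\Pi^\perp$ for a suitable $\Pi\leqs E$. Then $\phi_i=\rho_i+\pi_i$ is an isometric embedding of $U_i$ in $V$ that fixes $D$ pointwise. By (F1), it extends to an element $g_i\in\O_{(D)}$. The images span $S\perp(E\cap\Pi^\perp)=\Pi^\perp$. Moreover, the gluing $\beta'_{ij}(u,v)=(\phi_i(u),\phi_j(v))$ of the $L_i$ is a modification of $\beta$.

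\medskip

\noindent\textbf{Step 3.} \emph{The stabiliser.} Suppose $g\in\Gamma_D$ stabilises each $\phi_i(U_i)$. Then $g$ acts on the spaces $(\phi_i(U_i)\cap D^\perp)/D\cong L_i$ as an automorphism of $\beta'$. After multiplying by a scalar, we may assume this action is trivial, so $g$ is an isometry. If $D=0$, we are done.

Suppose $D\neq0$. Then $g$ fixes $r$. Since $\kappa(v+\lambda r)=\kappa(v)+\lambda^2\kappa(r)$ for $v\in D^\perp$, it also fixes each $\phi_j(L_j)$ pointwise. So for $u\in\phi_i(U_i)$, the vector $ug-u\in\phi_i(U_i)\cap D^\perp$ is orthogonal to every $\phi_j(L_j)$. Its image in $L_i$ is zero, since otherwise a transvection of $L_i$ with this centre would be a nonscalar automorphism of $\beta'$. Hence $ug=u+\lambda(u)r$ for all $u\in\Pi^\perp$, where $\lambda$ is linear. Comparing values of $\kappa$ gives $\lambda(u)\big((u,r)+\lambda(u)\kappa(r)\big)=0$. A vector space is not a union of two proper subspaces, so one of the two factors vanishes identically. Thus $g$ or $gt_r$ fixes $\Pi^\perp$ pointwise.
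\end{proof}

\section{Proof of Theorems~\ref{t:base} and~\ref{t:main}}\label{s:proof}

Let $\tau=(H_1,\ldots,H_k)$ and $d_i=d(H_i)$. In the next two propositions we assume $d_i\leqs(1/3-\eta)n$ for all $i$, and we write $U_i=U_{H_i}$ and $\delta=\delta(\tau)$.

\begin{prop}\label{p:lower}
If $\sum_id_i<n-\e(\tau)$, then $\tau$ is not regular.
\end{prop}

\begin{proof}
The hypothesis is unchanged if we replace the $H_i$ by conjugates, so it suffices to show that $\bigcap_i\wh H_i\neq Z$. There is a subspace $\Pi$ of dimension $\delta+1$ orthogonal to every $U_i$. Put $\Lambda=\bigcap_i\Lambda(H_i)$. By \eqref{e:Lambda}, it is enough to find $x\in\Lambda\setminus Z$ with $[V,x]\leqs\Pi$.

If $V$ is symplectic or unitary and $\Pi$ contains a nonzero isotropic vector, we take a transvection. Otherwise, in the unitary case, $\Pi$ is a nondegenerate $1$-space and $\tau$ is not special. Here $\Lambda\neq\O$ and the isometry group of $\Pi$ covers $I/\O$, so $x$ exists.

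Now suppose $V$ is orthogonal. If $\Pi$ contains a degenerate $2$-space, then this has a nonzero singular vector in its radical, and we take the corresponding Siegel transformation in $\O$, which has rank $2$. This always applies if $\dim\Pi=3$. So we may assume that $\delta=1$ and $\Pi$ is nondegenerate. Then $r\notin\Pi$ if $D\neq0$, so the isometry group of $\Pi$ meets $Z$ trivially. If $\O(\Pi)\neq1$, we are done. Otherwise $\Pi$ is hyperbolic and $q\leqs3$, so $\tau$ is not special and we conclude as in the unitary case.
\end{proof}

\begin{prop}\label{p:upper}
If $\sum_id_i\geqs n-\e(\tau)$, then $\tau$ is regular.
\end{prop}

\begin{proof}
If $\tau$ is special, we first conjugate so that $\bigcap_i\Lambda(H_i)=\O$. From now on we only conjugate by elements of $\O_{(D)}$, which does not change the groups $\Lambda(H_i)$. If $D\neq0$ and every $U_i$ is orthogonal to $D$, then $t_r\in\Lambda(H_i^g)$ for all $i$ and $g$. So $\delta=1$ in this case, as required in Section~\ref{s:config}.

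Put $\eta'=\eta/2$ and call a subspace $U\geqs D$ \emph{short} if $\dim U/D<\eta'n$. If two of the $U_i$ are short, then by Corollary~\ref{c:merge} we may conjugate so that they intersect in $D$, and replace them by their sum. We repeat this until at most one short subspace remains, and then merge this with another subspace in the same way. We obtain subspaces $U'_1,\ldots,U'_t$, each a sum of some of the $U_i$, such that
\[
\eta'n\leqs\dim U'_j/D\leqs(1/3-\eta')n,\qquad\sum_j\dim U'_j/D=\sum_id_i.
\]
Whenever we move $U'_j$ by an element of $\O_{(D)}$, we conjugate the corresponding $H_i$ by the same element. So $\bigcap_i\wh H_i$ stabilises each $U'_j$, by Corollary~\ref{c:unique}.

Suppose $\sum_id_i>(1+\eta'^2/50)n$. Then a bounded number of the $U'_j$ already satisfy this inequality. The stabiliser of $U'_j$ fixes the subspace $(U'_j\cap D^\perp)/D$ of $V_0$, so $\tau$ is regular by Theorem~\ref{t:fpr}(i) and Corollary~\ref{c:prob}.

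Otherwise, we place the $U'_j$ as in Proposition~\ref{p:config}. Let $x\in\bigcap_i\wh H_i$. After multiplying by an element of $Z$, we may assume that $x\in I_{(\Pi^\perp)}$. If $\Pi=D$, or if $\Pi$ is a singular $1$-space in an orthogonal space, then $I_{(\Pi^\perp)}\leqs Z$. This includes the case $\Pi=0$. In the remaining cases $\tau$ is special, so $x\in\O$ by \eqref{e:Lambda}. Then $x$ lies in ${\rm SU}_1(q)$, or in $\O_2^+(q)$ with $q\leqs3$, and these groups are trivial. Thus $\bigcap_iH_i=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Part (i) follows from Propositions~\ref{p:lower} and~\ref{p:upper}. In (ii), we may therefore assume that $d_1>3n/10$. Suppose $d_i,d_j\leqs n/10$ for some $i\neq j$. By Corollaries~\ref{c:unique} and~\ref{c:merge}, some conjugates of $H_i$ and $H_j$ intersect in a subgroup of a subspace stabiliser $K$ with $d(K)=d_i+d_j\leqs(1/4-\eta)n$. So we may replace this pair by $K$. Repeating this, and then discarding superfluous subgroups other than $H_1$, we reduce to $k\leqs12$. Now $\sum_i\min\{d_i/n,1/4\}\geqs1+\eta$, so Theorem~\ref{t:fpr}(ii) and Corollary~\ref{c:prob} imply that $\tau$ is regular.
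\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:base}]
Apply Theorem~\ref{t:main} to $(H,\ldots,H)$, taking $\eta=1/30$ in part (i) and $\eta=1/20$ in part (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:R}]
Let $H$ be the stabiliser of a $1$-space of $V_0$. Then $d(H)=1$ and $b(G,H)=n-\e(H)$. We have $\Lambda(H)=\wh G\cap I$ if $D=0$, and $\Lambda(H)=I$ otherwise. This is the largest possible value of $\Lambda$, so $\e(H)\leqs\e(\tau)$ whenever $\e(\tau)$ is defined.

Let $\tau$ be a tuple of $n-\e(H)$ core-free subgroups. If $d_i\leqs3n/10$ for all $i$, then $\tau$ is regular by Theorem~\ref{t:main}(i). Otherwise $\sum_i\min\{d_i,n/5\}\geqs n-3+n/5\geqs n$, and part (ii) applies. So $R(G)=b(G,H)$. Finally, if $G$ is simple and $D=0$, then $\wh G\cap I=\O Z(I)$. This equals $\O$ if and only if $q+1$ divides $n$ in the unitary case, and if and only if $-1\in\O$ in the orthogonal case. The stated values follow.
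\end{proof}

\begin{rem}\label{r:sharp}
The constants in Theorems~\ref{t:base} and~\ref{t:main} cannot be improved.
\begin{itemize}
\item[(a)] Let $G={\rm PSp}_n(q)$ with $q$ odd, and let $n/3+1\leqs a\leqs n/2-3$. The first paragraph of the proof of Lemma~\ref{l:gen} shows that the stabiliser of a totally isotropic $a$-space has $d(H)=a$. Take any two such spaces $A_1,A_2$ and any $n-2a$ one-dimensional subspaces, so that $\sum_id_i=n$. There are nonzero vectors $v_i\in A_i$ orthogonal to each other and to all the $1$-spaces. The nontrivial element $v\mapsto v+(v,v_1)v_2+(v,v_2)v_1$ then stabilises the whole configuration. So $1/3$ cannot be increased in Theorem~\ref{t:main}(i).
\item[(b)] Let $G={\rm Inndiag}({\rm P\O}_n^+(q))$ with $q>2$, and let $H$ be the stabiliser of a totally singular $n/2$-space. Then $d(H)>3n/10$ by Corollary~\ref{c:unique}. By \cite[Theorem 4(iii)(b)]{BGS}, any four such subspaces have an infinite stabiliser in the algebraic group, and this implies that $b(G,H)\geqs5$ (see \cite[Section 2]{BGS}). So the constants $5$ and $1/4$ are best possible.
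\end{itemize}
\end{rem}

\section{Proof of Theorem~\ref{t:linear}}\label{s:linear}

Now let $G={\rm L}_n(q)$ with natural module $V$, and let $\wh H$ be the preimage of $H<G$ in ${\rm SL}(V)$. For subspaces $A,B\leqs V$, let $C(A,B)$ be the subgroup of ${\rm SL}(V)$ acting trivially on $B$ and on $V/A$. We define $d=d(H)$ to be the minimum of $\max\{\dim B,\dim V/A\}$ over all pairs with $C(A,B)\leqs\wh H$.

Suppose $kd\leqs n-2$, and take any $k$ images $(A_i,B_i)$ of a minimal pair. There is a nonzero vector $v\in\bigcap_iA_i$, and there is a hyperplane containing $v$ and all the $B_i$. The corresponding transvections lie in every $C(A_i,B_i)$. This proves the lower bound.

For the upper bound, we use the fact that $G$ has a base of size at most $n/j+5$ on the subspaces of dimension or codimension $j\leqs n/2$ \cite[Section 3.1]{HLM}. In particular, we may assume that $\wh H$ stabilises no subspace with dimension between $n/4$ and $3n/4$. As in Proposition~\ref{p:structure}, there is then a greatest small invariant subspace $B$ and a least large invariant subspace $A$. Moreover, $\wh H$ is irreducible on $W=A/(A\cap B)$, and $\dim W>n/2$.

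First suppose the group induced on $W$ does not contain ${\rm SL}(W)$. Then, modulo scalars, it lies in a non-standard maximal subgroup of an almost simple group with socle ${\rm PSL}(W)$. The corresponding action has base size at most $4$ by \cite{B07}. Since $C(A,B)$ induces ${\rm SL}(W)$, there are four $C(A,B)$-conjugates of $\wh H$ whose intersection acts on $W$ by scalars. This intersection stabilises a subspace of dimension $\lfloor n/2\rfloor$, so seven of its conjugates intersect in the scalars. Hence $b(G,H)\leqs28$.

Finally, suppose the induced group contains ${\rm SL}(W)$. The normal subgroup $\wh H\cap C(A,B)$ has index at most $q^{n^2/8}<|{\rm PSL}(W)|$ in $\wh H$. So the last term $J$ of its derived series induces ${\rm SL}(W)$. We have $C(A,B)=E{:}{\rm SL}(W)$, where $E$ is unipotent and
\[
E/E'\cong\Hom(W,A\cap B)\oplus\Hom(V/(A+B),W).
\]
Over the prime field, these summands are homogeneous modules of different types. So the image of $J\cap E$ is a direct sum of submodules of the two summands, the first being $\Hom(W,A_1)$ for some $A_1\leqs A\cap B$. Suppose $A_1\neq A\cap B$. Then $J$ acts on $A/A_1$ through ${\rm SL}(W)$, and $H^1({\rm SL}(W),W^*)=0$ by \cite{JP}. So $[A,J]$ is a proper invariant subspace of $A$ of dimension greater than $n/2$, which is a contradiction. Dually, $J\cap E$ covers the second summand.

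Therefore $J=C(A,B)$, and so $j=\max\{\dim B,\dim V/A\}\geqs d$. Since $\wh H$ stabilises $A$ and $B$, we conclude that $b(G,H)\leqs n/j+5\leqs n/d+5$. \qed

\end{document}
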